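\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[A sharp threshold for triadic edge dynamics]{Random graphs with triadic edge dynamics:\\ a sharp threshold for the disordered phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
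\subjclass[2020]{60K35, 05C80, 60B20, 60J27, 82C26}
\keywords{Dynamic random graphs; Structural balance; Metastability; Exponential random graphs; Matrix models; Planar triangulations}

\begin{abstract}
We study a complete graph on $n$ nodes whose two-color edges evolve according to the triangles that contain them. This is the heat bath dynamics of Heider's social balance at temperature $\sqrt n/\beta$. We prove that its disordered phase has a sharp threshold at $\beta_c=\sqrt{27/256}$. For $\beta<\beta_c$ there is a disordered state that survives for a time exponential in $n$, and it is reached by slow cooling from independent colors. Its spectral law is that of a planar cubic matrix model, and its triangle count is given by Tutte's generating function of triangulations. For $\beta>\beta_c$ the graph leaves the disordered region in bounded time from every initial state. This locates the lower end of the hysteresis loop of the model, which mean field theory does not detect.
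\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a dense dynamic random graph whose edges interact with one another, and the question of when it can remain disordered. Each pair of the nodes $1,\dots,n$ carries a color $\xi_{ij}=\xi_{ji}\in\{-1,1\}$, we put $\xi_{ii}=0$, and
\begin{equation}\label{eq:system}
\begin{aligned}
\xi_{ij}(t)&=\xi_{ij}(0)-2\int_{[0,t]\times[0,1]}\xi_{ij}(s-)\,\mathbf 1_{[0,\Gamma(\xi_{ij}(s-)h_{ij}(s-))]}(z)\,N_{ij}(ds\,dz),\\
h_{ij}&=\frac{\beta}{\sqrt n}\sum_{k=1}^n\xi_{ik}\xi_{kj},\qquad \Gamma(x)=\frac1{1+e^{2x}}.
\end{aligned}
\end{equation}
Here $\beta\ge0$, and $N_{ij}$, $i<j$, are independent Poisson random measures with Lebesgue intensity. With $W=\xi/\sqrt n$, the process is reversible for
\begin{equation}\label{eq:pi}
\pi(\xi)\propto\exp\Big(\frac\beta{\sqrt n}\sum_{i<j<k}\xi_{ij}\xi_{jk}\xi_{ki}\Big)=\exp\Big(\frac{\beta n}6\Tr W^3\Big).
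\end{equation}

The best known interpretation is Heider's theory of balance \cite{Heider,AKR,Review}. The colors are friendship and enmity, two people tend to befriend each other when they agree about third parties, and $\sqrt n/\beta$ is a temperature. The measure $\pi$ is also a signed version of Strauss's triangle model \cite{Strauss}. One can read \eqref{eq:system} as a system of co-evolving nodes and edges as well. Regard $X_i=\xi_{in}$ as the opinion of node $i<n$. Then $X_i$ jumps at a rate determined by the empirical measure of the pairs $(X_j,\xi_{ij})$, while $\xi_{ij}$ responds to $X_iX_j$ and to the neighboring edges.

When an edge responds only to the states of its two endpoints, Bayraktar and Wu \cite{BW} proved laws of large numbers, propagation of chaos and central limit theorems on bounded time intervals. Their analysis rests on the conditional independence of the edges given the trajectories of the nodes. The system \eqref{eq:system} has no such structure.

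When triangles interact with strength of order $1/n$, equilibrium and metastability are governed by graphons and mean field equations \cite{CD,BBS,BNN}. For the balance model, mean field theory predicts the temperature $T^c\approx(n-2)/1.716$ at which an ordered graph melts \cite{RSJ,MH}. It also predicts that random colors are stable at every temperature. Simulations contradict this: random colors become ordered below a second temperature $T^d$, which grows roughly like $\sqrt n$ \cite{MH,MK}. Malarz and Ho{\l}yst \cite{MH} left the analytical determination of $T^d$ as a challenge; see also the recent review \cite{Review}.

When the strength is $1/\sqrt n$, \eqref{eq:pi} is a matrix model with entries $\pm1$. It has been argued in physics that models of this kind behave at high temperature like continuous matrix models with a spherical constraint \cite{CKPR,HMS}, and that the Strauss model has a long-lived perturbative phase \cite{BJK}. Such a description cannot apply to $\pi$ itself. Indeed, the exponent in \eqref{eq:pi} has maximum of order $n^{5/2}$ and the entropy is of order $n^2$, so $\pi$ concentrates on $\|W\|\sim\sqrt n$ for every $\beta>0$. We know of no earlier construction of a disordered phase at this scale, and of no earlier value for its threshold.

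We show that the disordered phase ends at
\[
\beta_c=\sqrt{27/256}=\frac{3\sqrt3}{16},\qquad\text{that is, at temperature }\frac{\sqrt n}{\beta_c}\approx3.079\sqrt n.
\]
Our first main result (Theorems \ref{thm:weak} and \ref{thm:cooling}) constructs the phase for every $\beta<\beta_c$, identifies its spectrum, and shows that it lasts exponentially long. Given the rest of the graph, the edges at one node form an Ising model whose couplings are a minor of $\beta W$. A criterion of Wang \cite{Wang} gives this model a Poincar\'e inequality when $\beta\|W\|<1$. We show that near equilibrium its covariance matrix is $(\lambda-\beta W)^{-1}$ for a scalar $\lambda$, in analogy with the TAP formula for the Sherrington--Kirkpatrick model \cite{EG,BSXY}. This yields the loop equation of the cubic matrix model of Br\'ezin, Itzykson, Parisi and Zuber \cite{BIPZ}.

The loop equation identifies the only possible disordered state, but it does not produce one. The restriction of $\pi$ to a set $\{\|W\|\le M\}$ might sit on the boundary, or the solution might be unstable in a direction that the spectrum does not see. We therefore follow the principal Dirichlet eigenvalue of such a set as $\beta$ increases. If $\psi$ is the eigenfunction, the logarithmic derivative of the eigenvalue is essentially the difference of the mean energies under the bottleneck measure $|\nabla\psi|^2\pi$ and under $\psi^2\pi$. These energies are of order $n^2$. We prove that they agree up to $o(n)$ whenever the eigenvalue is small but exceeds a certain exponentially small level. Hence the eigenvalue stays exponentially small.

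Our second main result (Theorem \ref{thm:strong}) is the converse. For $\beta>\beta_c$ the loop equation has no solution, and the graph leaves the region $\{\beta\|W\|\le r\}$, for any $r<1$, in bounded time.

\subsection{Organization}
Sections \ref{sec:weak} and \ref{sec:strong} state the results for $\beta<\beta_c$ and $\beta>\beta_c$. Section \ref{sec:ising} contains estimates for Ising models. In Section \ref{sec:LLN} we prove laws of large numbers near equilibrium, and Theorem \ref{thm:strong}. Section \ref{sec:energy} computes the mean energy to second order. Theorems \ref{thm:weak} and \ref{thm:cooling} are proved in Section \ref{sec:meta}.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. The contraction of a tensor $S$ with $T$ is $S[T]$, and $S[v^k]=S[v^{\otimes k}]$. The standard basis is $(e_j)$, and $\tr=\frac1n\Tr$. Let $\rho_W$ be the empirical law of the eigenvalues of $W$, and let $D_M=\{\xi:\|W\|\le M\}$.

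For a function $f$ on a discrete cube, $\partial_ef$ is half the difference between its values at $\xi_e=1$ and $\xi_e=-1$. We write $\xi^e$ for $\xi$ with coordinate $e$ flipped. The symbols $\E_e,\Var_e,\Ent_e$ refer to the conditional law of that coordinate. Put
\[
w(h)=\frac{\sqrt{1+h^2}}{\cosh^2h},\qquad w_e=w(h_e).
\]
The functions $w$, $w\cosh$ and $(\log w)'$ are bounded. We use the two Dirichlet forms
\[
\Ec_0(f)=\sum_e\E_\pi\big[\cosh^{-2}(h_e)(\partial_ef)^2\big],\qquad \Ec(f)=\sum_e\E_\pi\big[w_e(\partial_ef)^2\big].
\]
The first belongs to \eqref{eq:system}. The second belongs to the generator $\Lc=-\sum_e\sqrt{1+h_e^2}\,(1-\E_e)$, and $\Ec_0\le\Ec\le\kappa\sqrt n\,\Ec_0$. Here and below $\kappa$ is a constant that does not depend on $n$ and may change from line to line. All estimates are for large $n$.

\section{Systems with weak triadic interaction}\label{sec:weak}

For $\beta\in[0,\beta_c]$ let $\theta\in[3/4,1]$ be the solution of $\theta^3(1-\theta)=\beta^2$, and put
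\[
a=\frac\beta{\theta^2}-\frac2{\sqrt\theta},\qquad b=\frac\beta{\theta^2}+\frac2{\sqrt\theta},\qquad x_*=\frac{\theta(2-\theta)}\beta,
\]
\begin{equation}\label{eq:rho}
\rho_\beta(dx)=\frac1{2\pi}\big(\theta(2-\theta)-\beta x\big)\sqrt{(b-x)(x-a)}\;\mathbf 1_{[a,b]}(x)\,dx.
\end{equation}
As $\beta$ goes from $0$ to $\beta_c$, $b$ increases from $2$ and $x_*$ decreases from $\infty$. They meet at
\[
M_c=5/\sqrt3,\qquad\text{where }\beta_cM_c=15/16.
\]
Note also that $|a|\le b$, and that $\beta x_*<1$ for $\beta>0$.

\begin{Theorem}\label{thm:weak}
Suppose $0<\beta<\beta_c$. There are probability measures $\nu^n_\beta$ on colorings with the following properties.
\begin{enumerate}[(a)]
\item (LLN) Under $\nu^n_\beta$, $\rho_W\to\rho_\beta$ weakly and $\|W\|\to b$, in probability.
\item (Metastability) For every $\eps>0$ there is $c>0$ such that, if $\xi(0)$ has law $\nu^n_\beta$ and $n$ is large,
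\[
\sup_{t\le e^{cn}}\big\|\mathrm{Law}(\xi(t))-\nu^n_\beta\big\|_{TV}\le e^{-cn},\qquad
\Pp\Big(\sup_{t\le e^{cn}}\|W(t)\|>b+\eps\Big)\le e^{-cn}.
\]
\end{enumerate}
\end{Theorem}

This is the state that one finds by cooling a graph with independent colors.

\begin{Theorem}\label{thm:cooling}
Suppose $0<\beta<\beta_c$, and let $\alpha>0$ be small enough. Start from independent uniform colors. For $k=1,\dots,n^3$ in turn, run \eqref{eq:system} with parameter $k\beta/n^3$ for time $e^{\alpha n}$. Then the total variation distance between the final law and $\nu^n_\beta$ tends to $0$.
\end{Theorem}

\begin{Remark}
(a) Under $\nu^n_\beta$ the average of $\xi_{ij}\xi_{jk}\xi_{ki}$ over all triangles, multiplied by $\sqrt n$, converges to
\[
\int x^3\rho_\beta(dx)=\frac{\beta(2\theta-1)}{\theta^3}=\sum_{k\ge0}\frac{2\,(4k+1)!}{(k+1)!\,(3k+2)!}\beta^{2k+1}=\beta+\beta^3+3\beta^5+13\beta^7+\cdots.
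\]
The coefficients count the simple triangulations of a triangle with $k$ interior vertices \cite{Tutte}, and $\beta_c$ is the radius of convergence. The same constant appears in the work of Luria and Peled on random $2$-complexes \cite{LP}.

(b) The state is unique. By Proposition \ref{prop:eigen}, any law $f^2\pi$ on $D_{M_c}$ with exponentially small $\Ec_0(f)$ is within $o(1)$ of $\nu^n_\beta$ in total variation.
\end{Remark}

\section{Systems with strong triadic interaction}\label{sec:strong}

For $r<1$ let $\tau_r=\inf\{t:\beta\|W(t)\|>r\}$. Until this time the edges at each node form a high temperature Ising model, and this is what we mean by the disordered region. Independent uniform colors have $\|W\|\to2$, so they lie in such a region exactly when $\beta<1/2$.

\begin{Theorem}\label{thm:strong}
Suppose $\beta_c<\beta<1/\sqrt2$ and $r<1$. There is $T<\infty$ such that, for large $n$,
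\[
\max_\xi\Pp_\xi(\tau_r>T)\le e^{-n^2}.
\]
\end{Theorem}

\begin{Remark}
(a) Fix $r\in[15/16,1)$. By Theorems \ref{thm:weak} and \ref{thm:strong}, $\max_\xi\E_\xi\tau_r$ is at least exponential in $n$ for $\beta<\beta_c$, and it is bounded for $\beta_c<\beta<1/\sqrt2$.

(b) Three questions are left open. We do not treat $\beta=\beta_c$. For $\beta>\beta_c$ we do not follow the graph from time $\tau_r$ to a balanced coloring. For $\beta<\beta_c$ we do not show that a sudden quench from independent colors reaches $\nu^n_\beta$.
\end{Remark}

\section{Estimates for Ising models}\label{sec:ising}

Fix $r<1$ and $\bar\beta<1/\sqrt2$. In this section $J$ is a symmetric matrix of size at most $n$ with zero diagonal, $\|J\|\le r$ and $|J_{kl}|\le\bar\beta/\sqrt n$. Let $\mu_{J,v}(\sigma)\propto\exp(\frac12\sigma\cdot J\sigma+v\cdot\sigma)$. Constants are uniform in $J$ and in the field $v$.

A \emph{smooth statistic} is a random variable $\Phi(\sigma/\sqrt n)$, where $\Phi$ maps the unit ball into a Hilbert space and its first and second derivatives along unit vectors have norm at most $\kappa$.

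\begin{Lemma}\label{lem:LSI}
The following hold under $\mu_{J,v}$, with $h=J\sigma+v$.
\begin{enumerate}[(a)]
\item $\Var f\le\kappa\sum_k\E\Var_kf$.
\item $\Ent f^2\le\kappa\sum_k\E[w(h_k)(\partial_kf)^2]$.
\item A smooth statistic satisfies $\Pp(|\Phi|\ge\E|\Phi|+x/\sqrt n)\le e^{-x^2/\kappa}$ for $x\ge0$. If it is scalar, then $\Var\Phi\le\kappa/n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $T=(\tanh J_{kl})$. Wang \cite[Theorem 1.2]{Wang} proves that there are absolute constants $\delta,\kappa_0>0$ such that, if $\max|T_{kl}|\le\delta$, then for every field
\[
\Big(1-\max\{\|T\|,2\|T\circ T\|\}-\kappa_0\max_k\sum_l|T_{kl}|^3\Big)\Var f\le\sum_k\E\Var_kf,
\]
where $\circ$ is the entrywise product. Here $\|T\|\le r+O(n^{-1/2})$, $2\|T\circ T\|\le2\bar\beta^2<1$, and the cubic term is $O(n^{-1/2})$. This gives (a). In particular $\mu_{tJ,v}$ has covariance at most $\kappa I$ for all $t\in[0,1]$ and all $v$.

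We next use the localization argument of Chen and Eldan \cite{CE}. Let $m(\cdot)$ denote the mean, let $B$ be a Brownian motion, and solve
\[
d\mu_t(\sigma)=\mu_t(\sigma)\,(\sigma-m(\mu_t))\cdot(I+J)^{1/2}dB_t,\qquad\mu_0=\mu_{J,v}.
\]
Then $\mu_t$ is a martingale of the form $\mu_{(1-t)J,v_t}$, so $\mu_1$ is a product measure. For $f\ge0$ the drift of $\Ent_{\mu_t}f$ is
\[
-\tfrac12\mu_t(f)\,\big|(I+J)^{1/2}\big(m(f\mu_t/\mu_t(f))-m(\mu_t)\big)\big|^2\ge-\kappa\Ent_{\mu_t}f.
\]
The inequality holds because the log-Laplace transform of $\mu_t$ has Hessian at most $\kappa I$. So $\Ent f\le\kappa\E\Ent_{\mu_1}f$. Entropy tensorizes under $\mu_1$, and $\E\Ent_kf$ is a concave function of the underlying measure. Hence
\begin{equation}\label{eq:AT}
\Ent f\le\kappa\sum_k\E\Ent_kf.
\end{equation}
The two-point inequality $\Ent_kf^2\le(2h_k/\tanh h_k)\Var_kf$ now gives (b).

For (c) let $f=|\Phi|$. Pairing $\Phi$ with the unit vector that realizes its norm at $\sigma$, Taylor's formula gives $\sum_k(f(\sigma)-f(\sigma^k))_+^2\le\kappa/n$. Also $\Ent_ke^{tf}\le t^2\E_k[(f(\sigma)-f(\sigma^k))_+^2e^{tf}]$ for $t\ge0$. The tail bound follows from \eqref{eq:AT} and Herbst's argument, and the variance bound from (a).
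\end{proof}

Let $F(v)=\log\E_{\mu_{J,0}}e^{v\cdot\sigma}$. The next two lemmas iterate the Poincar\'e inequality, in the manner of higher order concentration estimates such as \cite{AW}.

\begin{Lemma}\label{lem:cum}
For $1\le l<k$, every $l$-tensor $S$ and every $v$, we have $|\nabla^kF(v)[S]|\le\kappa|S|$, with $\kappa$ depending on $k$. In particular $|\nabla^kF(v)|\le\kappa\sqrt n$.
\end{Lemma}

\begin{proof}
Work under $\mu_{J,v}$ and take $S$ symmetric. The Appell tensors
\[
A_l(\sigma)=\nabla^l_x\exp\big(x\cdot\sigma-F(v+x)+F(v)\big)\big|_{x=0}
\]
have mean zero for $l\ge1$, and $A_l(\sigma+x)[S]=\sum_i\binom liA_{l-i}(\sigma)[S[x^i]]$. By Lemma \ref{lem:LSI}(a) and induction on $l$,
\begin{equation}\label{eq:appell}
\E A_l[S]^2\le\kappa\sum_{i=1}^l\sum_p\E A_{l-i}\big[S[e_p^i]\big]^2\le\kappa|S|^2.
\end{equation}
The generating function of $\E[A_l\otimes A_{k-l}]$ is $\exp(F(v+x+x')-F(v+x)-F(v+x')+F(v))$. So this tensor is $\nabla^kF(v)$ plus tensor products of lower cumulants, each factor having indices in both groups. By induction on $k$ these products are bounded operators from $l$-tensors to $(k-l)$-tensors. So is $\E[A_l\otimes A_{k-l}]$, by \eqref{eq:appell}.
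\end{proof}

\begin{Lemma}\label{lem:taylor}
Let $Y$ have law $\mu_{J,0}$, let $\beta\le\bar\beta$, and put $y=Y/\sqrt n$, $u=\beta y$, $C=\nabla^2F(0)$ and $K=\nabla^4F(0)$. For every tensor $S$ of order at least $k$,
\begin{equation}\label{eq:contract}
\|S[y^k]\|_2\le\kappa n^{-k/4}|S|.
\end{equation}
Moreover, in $L^2$, $K[u^2]=O(n^{-1/2})$, $K[u^3]=O(n^{-1})$, and
\begin{align*}
\nabla F(u)&=Cu+\tfrac16K[u^3]+O(n^{-3/2}),&\nabla^2F(u)u&=Cu+\tfrac12K[u^3]+O(n^{-3/2}),\\
\nabla^2F(u)&=C+\tfrac12K[u^2]+O(n^{-1}),&\nabla^3F(u)&=K[u]+O(n^{-1}),\\
\nabla^4F(u)&=K+O(n^{-1/2}),&\nabla^4F(u)[u]&=K[u]+O(n^{-1}).
\end{align*}
All the quantities in these expansions are smooth statistics.
\end{Lemma}

\begin{proof}
The last claim follows from Lemma \ref{lem:cum}. The tensor $Y^{\otimes k}$ is the symmetrization of $\sum_i\binom kiA_{k-i}\otimes\E Y^{\otimes i}$. Therefore \eqref{eq:appell} gives $\|S[Y^k]\|_2\le\kappa\sum_{i\le k}|S[\E Y^{\otimes i}]|$ when $S$ is symmetric in the contracted indices, as we may assume. Expanding moments in cumulants, $|\E Y^{\otimes i}|\le\kappa n^{\lfloor i/2\rfloor/2}$. This proves \eqref{eq:contract}. With Lemma \ref{lem:cum} it also gives
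\[
\|\nabla^{k+l}F(0)[u^k]\|_2\le\kappa n^{-\lceil k/2\rceil/2},\qquad k\ge2,\ l\ge1.
\]
Since $F$ is even and $|u|\le1$, the expansions follow from Taylor's formula once we show that $\|\Phi(u)[u^8]\|_2\le\kappa n^{-3/2}$, where $\Phi(v)=\nabla^{l+8}F(tv)$ and $t\in[0,1]$.

Choose the polynomial $P$ of degree less than $8$ for which $R=\Phi-P$ satisfies $\E\nabla^iR(u)=0$ for $i<8$. Solving from the top degree down, its coefficients have norm $O(\sqrt n)$. So every derivative of $R$ is $O(\sqrt n)$ on the unit ball. Put $x_i=n^{-i/2}\|\nabla^iR(u)\|_2$. For $i\ge8$ we have $x_i\le\kappa n^{-7/2}$. For $i<8$, apply Lemma \ref{lem:LSI}(a) to $\nabla^iR(u)$ and expand each discrete derivative to order $8$. This gives
\[
x_i\le\kappa(x_{i+1}+\dots+x_{i+8})+\kappa n^{-7/2}.
\]
Hence $\|R(u)\|_2\le\kappa n^{-7/2}$. Finally $\|P(u)[u^8]\|_2\le\kappa n^{-3/2}$ by \eqref{eq:contract}.
\end{proof}

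\section{Proofs of laws of large numbers}\label{sec:LLN}

In this section and the next, the parameter is a sequence $\beta_n\to\beta<1/\sqrt2$, and $\nu=\nu^n$ is a probability measure on $D_M$, where $\beta M<1$. In formulas at fixed $n$ we write $\beta$ for $\beta_n$.

\subsection{Removing one node}
Let $\xi$ have law $\nu$ and let $j$ be an independent uniform node. We write $\Pp,\E$ for their joint law, and a bar for an average over $j$. Let $W_0$ be $W$ without row and column $j$. Put $Y=(\xi_{jk})_{k\ne j}$, $y=Y/\sqrt n$ and $u=\beta y$. Under $\pi$, the law of $Y$ given $W_0$ is $\mu_{\beta W_0,0}$. We denote its expectation by $\E_j$ and its log-Laplace transform by $F$.

Let $\hat\Pp$ be obtained from $\Pp$ by redrawing $Y$ from this law, and let $\Hc=\Hc(\nu)$ be the relative entropy of $\Pp$ with respect to $\hat\Pp$. If $\nu=f^2\pi$, Lemma \ref{lem:LSI}(b) and the Cauchy--Schwarz inequality give
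\begin{equation}\label{eq:HE}
\Hc\le\frac\kappa n\,\Ec(f),\qquad \Ec(f)^2\le\Ec_0(f)\,\E\sum_e(1+h_e^2)\le\kappa n^2\Ec_0(f).
\end{equation}
Here we used $\sum_eh_e^2\le\beta^2n\Tr W^4$. If $\Hc\to0$, then $\|\Pp-\hat\Pp\|_{TV}\to0$.

\begin{Lemma}\label{lem:transfer}
Let $\Phi$ be a smooth statistic of $Y$, which may depend on $(j,W_0)$, and let $s^2=\E_j|\Phi|^2$.
\begin{enumerate}[(a)]
\item $\E|\Phi|^2\le\kappa\E s^2+\kappa(1+\Hc)/n$.
\item If $\Phi$ is scalar, $\E_j\Phi=0$, and $X$ depends only on $(j,W_0)$, then $|\E X\Phi|\le\kappa\|X\|_2\sqrt{\Hc/n}$.
\item If $\Hc\to0$, then $\E\sum_j(|\Phi|-s)_+^4\to0$. In particular $\max_j(|\Phi|-s)_+\to0$ in probability.
\item If $\Hc\to0$ and $ns^2\le\kappa$, then $n|\Phi|^2$ is uniformly integrable and $\E[n|\Phi|^2-ns^2]\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:LSI}(c), $Z=n(|\Phi|-s)_+^2$ has an exponential tail under $\hat\Pp$. The entropy inequality gives
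\[
\E[Z\mathbf 1_{Z>L}]\le\kappa\Hc+\kappa\log\hat\E\exp(Z\mathbf 1_{Z>L}/\kappa).
\]
The last term is bounded and tends to $0$ as $L\to\infty$. This proves (a), and the uniform integrability of $Z$ when $\Hc\to0$. Part (d) follows. So does (c), since $Z/n$ is bounded and the quantity in question is $\E[Z\cdot Z/n]$. Part (b) is the entropy inequality for a sub-Gaussian variable, applied conditionally on $(j,W_0)$.
\end{proof}

Let $C$ and $C_0$ be the covariance matrices of $\mu_{\beta W,0}$ and $\mu_{\beta W_0,0}$. For $z$ in a compact subset of $\mathbb C\setminus[-M,M]$ let $G=(z-W)^{-1}$, $G_0=(z-W_0)^{-1}$ and $g=\tr G$. Both $g$ and $G_{jj}$ are bounded away from $0$. Vectors and tensors indexed by the nodes other than $j$ are extended by zero. Schur's formulas read
\begin{equation}\label{eq:schur}
G_{jj}=\frac1{z-y\cdot G_0y},\qquad Ge_j=G_{jj}(e_j+G_0y),\qquad G=G_0+\frac{(Ge_j)^{\otimes2}}{G_{jj}}.
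\end{equation}
Conditioning $\mu_{\beta W,0}$ on $\sigma_j=1$ gives $\mu_{\beta W_0,u}$. By spin flip symmetry,
\begin{equation}\label{eq:C}
c_j:=Ce_j=e_j+\nabla F(u),\qquad C=\nabla^2F(u)+c_j^{\otimes2}.
\end{equation}
Let $\Lambda$ be diagonal with entries $\Lambda_j=1+u\cdot\nabla F(u)$. Computing row $j$ from \eqref{eq:C} gives
\begin{equation}\label{eq:TAP}
(\Lambda-\beta W)C=I+\Theta,\qquad\text{where row $j$ of $\Theta$ is }\Theta_j=\nabla F(u)-\nabla^2F(u)u.
\end{equation}
Put $\Delta=\nabla^2F(u)-C_0$. Then $|\Delta|\le\kappa$, and Lemma \ref{lem:taylor} gives
\begin{equation}\label{eq:sizes}
\E_j|\Delta|^2+\E_j|\Lambda_j-1-\beta^2\tr C_0^2|^2\le\frac\kappa n,\qquad\E_j|\Theta_j|^2+\E_j|\nabla F(u)-C_0u|^2\le\frac\kappa{n^2}.
\end{equation}
For $B\in\{G,W,C,CG\}$ let $B_0$ be the same expression formed from $W_0$, and put
\[
Q_B=y\cdot B_0y-\tr C_0B_0,\qquad\delta_B=\tr CB-\tr C_0B_0.
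\]
Then $Q_B$ is a smooth statistic with $\E_jQ_B=0$. By \eqref{eq:schur} and \eqref{eq:C},
\begin{equation}\label{eq:delta}
|B-B_0|\le\kappa,\qquad|\delta_B|\le\kappa\big(n^{-1/2}|\Delta|+n^{-1}\big).
\end{equation}

\subsection{The loop equation}
For a compactly supported law $\rho$ with Stieltjes transform $g$, put
\[
\lambda=1+\beta\int x^3\rho(dx),\qquad\ell(z)=\lambda-\beta z,\qquad\Psi(z)=\ell(z)\Big(z-\frac1{g(z)}\Big)+\beta-g(z).
\]
These symbols refer to $\rho_W$ by default, and to $\rho_\beta$ when they carry the subscript $\beta$.

\begin{Lemma}\label{lem:loop}
We have $\E|\Psi(z)|^2\le\kappa(1+\Hc)/n$.
\end{Lemma}

\begin{proof}
Let $t=\tr CG$, $\lambda^\circ=1+\beta^2\tr C^2$, and
\[
\zeta=(G_{jj}-g)Q_G-G_{jj}\delta_G,\qquad\zeta'=\Theta_j\cdot Ge_j-(\Lambda_j-\lambda^\circ)\big((CG)_{jj}-t\big).
\]
Averaging $1=G_{jj}(z-t-Q_G+\delta_G)$ and $(W^3)_{jj}=y\cdot W_0y$ over $j$ gives
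\begin{equation}\label{eq:avg}
z-1/g-t=\ov{Q_G}+\ov\zeta/g,\qquad\tr W^3-\tr CW=\ov{Q_W}-\ov{\delta_W}.
\end{equation}
The trace of \eqref{eq:TAP} gives $\ov\Lambda=1+\beta\tr CW$. Multiplying \eqref{eq:TAP} by $G$ and taking the trace gives $(\ov\Lambda-\beta z)t+\beta-g=\ov{\zeta'}$. Together these yield the exact identity
\begin{equation}\label{eq:exact}
\Psi(z)=\ell(z)\big(\ov{Q_G}+\ov\zeta/g\big)+\beta t\big(\ov{Q_W}-\ov{\delta_W}\big)+\ov{\zeta'}.
\end{equation}
Now apply Lemma \ref{lem:transfer}(a), \eqref{eq:sizes} and \eqref{eq:delta}.
\end{proof}

\begin{Lemma}\label{lem:algebra}
A compactly supported law $\rho$ with mean $0$ and variance $1$ has $\Psi\equiv0$ if and only if $\beta\le\beta_c$ and $\rho=\rho_\beta$. In this case $\lambda_\beta=\theta(3-2\theta)$ and
\begin{equation}\label{eq:stable}
\ell_\beta(z)-g_\beta(z)^2=g_\beta(z)\big(\theta(2-\theta)-\beta z\big)\sqrt{(z-a)(z-b)},
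\end{equation}
where the root behaves like $z$ at infinity. This quantity is positive on $(-\infty,a)\cup(b,x_*)$.
\end{Lemma}

\begin{proof}
For $\beta=0$ this is the equation of the semicircle law, so let $\beta>0$. With $V=z\ell+\beta$, the equation reads $g(V-g)=\ell$, or $(V-2g)^2=V^2-4\ell$. The right side is a real quartic. Its nonreal zeros have even multiplicity, and it is not a square because $g$ is not a polynomial. If it had four simple real zeros, the imaginary part of $V-2g$ would have opposite signs on the two cuts, which contradicts $\rho\ge0$. Hence
\[
V-2g=\beta(x_*-z)\sqrt{(z-x_0)^2-4/\theta}
\]
for some real $x_*,x_0$ and $\theta>0$. So $\rho$ has density $\frac\beta{2\pi}(x_*-x)\sqrt{4/\theta-(x-x_0)^2}$. The conditions on mass, mean and variance become
\[
\beta(x_*-x_0)=\theta,\qquad x_0=\beta/\theta^2,\qquad1/\theta=1+x_0^2.
\]
They give $\beta^2=\theta^3(1-\theta)$. The density is nonnegative if and only if $\theta/\beta\ge2/\sqrt\theta$, that is, $\theta\ge3/4$. Thus $\beta\le\beta_c$ and $\rho=\rho_\beta$.

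Conversely, $V-2g_\beta$ has the displayed form for some quadratic $V=-\beta z^2+v_1z+v_0$, with $v_1=\beta(x_*+x_0)=\theta(3-2\theta)$. So $g_\beta(V-g_\beta)$ is a polynomial. Expanding it at infinity shows that $v_0=\beta$, that $v_1=\lambda_\beta$, and that the polynomial is $\ell_\beta$. Finally $\ell_\beta-g_\beta^2=g_\beta(V-2g_\beta)$.
\end{proof}

\subsection{The spectrum near equilibrium}

\begin{Proposition}\label{prop:LLN}
\begin{enumerate}[(a)]
\item If $\Hc=o(n)$, then $\beta\le\beta_c$ and $\rho_W\to\rho_\beta$ in probability.
\item If $\Hc\to0$, $\beta<\beta_c$ and $b<M<x_*$, then in probability $\|W\|\to b$, $\|C-\ell_\beta(W)^{-1}\|\to0$, and $f(W)_{jj}\to\int f\,d\rho_\beta$ for every continuous $f$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Part (a) follows from Lemmas \ref{lem:loop} and \ref{lem:algebra} by compactness. We prove (b), with all limits in probability.

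\emph{Step 1: rows and covariance.} By \eqref{eq:avg}, $t\to z-1/g_\beta$ and $\ov\Lambda\to\lambda_\beta$. Lemma \ref{lem:transfer}(c), \eqref{eq:sizes} and \eqref{eq:delta} then give
\begin{equation}\label{eq:rows}
\max_j|y\cdot G_0y-z+1/g_\beta(z)|\to0,\qquad\max_j|\Lambda_j-\lambda_\beta|\to0.
\end{equation}
So $G_{jj}\to g_\beta$, which gives the claim on $f(W)_{jj}$. By \eqref{eq:sizes} and Lemma \ref{lem:transfer}(d), $|\Theta|^2=\sum_j|\Theta_j|^2\to0$. Since $\ell_\beta>0$ on $[-M,M]$, \eqref{eq:TAP} gives the claim on $C$. By \eqref{eq:C}, $C_0+\Delta$ is a Schur complement of $C$, so its inverse is a minor of $C^{-1}$. Hence also
\begin{equation}\label{eq:C0}
\|C_0-\ell_\beta(W_0)^{-1}\|\to0.
\end{equation}

\emph{Step 2: few outliers.} Let $N(\eps)$ be the number of eigenvalues of $W$ with $|x|>b+\eps$, where $b+\eps<M$. Fix $M'\in(M,x_*)$. With high probability the equation $\gamma(V-\gamma)=\ell$, formed with the random $\lambda$, has an analytic solution $\gamma(z)$ close to $g_\beta$ on the annulus $b+\eps/2\le|z|\le M'$. Indeed, the limiting discriminant does not vanish there. On $|z|=M'$ we have $|g-\gamma|\le\kappa|\Psi|$. Cauchy's formula and Lemma \ref{lem:loop} give, with high probability and for all $k$,
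\[
\tr W^{2k}\le\kappa(b+\eps/2)^{2k}+n^{-1/3}(M')^{2k}.
\]
Choose $k$ so that the two terms are comparable. Then $N(\eps)\le n^{1-c}$ for some $c=c(\eps)>0$.

\emph{Step 3: no outliers.} Suppose $N(\eps)\le n^{1-c}$ with high probability, and put $L=\max(1,n^{1-3c/2})$. We show that $N(\eps')/L\to0$ for every $\eps'>\eps$. Finitely many repetitions of this step then give $N(2\eps)=0$ with high probability, which finishes the proof.

Let $\chi\ge0$ be smooth, even and nondecreasing on $[0,\infty)$. Let it vanish near $[-b-\eps,b+\eps]$ and equal $1$ for $|x|\ge b+\eps'$. Put $S=\Tr\chi^2(W)\ge N(\eps')$ and $S_0=\Tr\chi^2(W_0)$. By interlacing, $S_0\le S$.

Let $\Pi$ be the spectral projection of $W_0$ on $\{|x|>b+\eps\}$, and let $v=\Pi y$. Since $\Pi$ has rank at most $N(\eps)$, Lemma \ref{lem:transfer}(c) gives
\[
\sum_j|v|^4\le\kappa N(\eps)^2/n+o(1)=o(L).
\]
If $W\phi=x\phi$ and $\chi(x)\ne0$, eliminating the component of $\phi$ in the range of $1-\Pi$ gives
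\[
(x-q(x))\,\phi_j=v\cdot\phi,\qquad q(x)=y\cdot(x-W_0)^{-1}(1-\Pi)y.
\]
By \eqref{eq:rows} the spectral measures of $W_0$ at $y$ converge, uniformly in $j$, to the measure with Stieltjes transform $z-1/g_\beta$. This measure is supported in $[a,b]$. So $x-q(x)\to1/g_\beta(x)$, uniformly in $j$ and in $x\in\operatorname{supp}\chi\cap[-M,M]$.

Let $f$ be smooth, compactly supported and equal to $\chi g_\beta$ on $[-M,M]$. Summing over eigenvectors and over $j$ gives $S\le(1+o(1))\sum_j|f(W)v|^2$. Next, $(W-W_0)e^{isW_0}v=(v\cdot e^{isW_0}v)e_j$. By Duhamel's formula and Fourier inversion, $|f(W)v-f(W_0)v|\le\kappa|v|^2$. Also $f(W_0)v=f(W_0)y$. Thus for each $\eta>0$, with high probability,
\[
S\le(1+\eta)\,\ov{|f(W_0)Y|^2}+o(L).
\]
Divide by $L+S\ge L+S_0$, and apply Lemma \ref{lem:transfer}(d) to $f(W_0)y/\sqrt{L+S_0}$. With \eqref{eq:C0} we get
\[
\E\frac S{L+S}\le(1+\eta)\,\E\frac{\Tr C_0f^2(W_0)}{L+S_0}+o(1)\le(1+\eta)\,\varrho\,\E\frac S{L+S}+o(1).
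\]
Here $\varrho$ is the maximum of $g_\beta^2/\ell_\beta$ on $\{b+\eps\le|x|\le M\}$, and $\varrho<1$ by Lemma \ref{lem:algebra}. Taking $\eta$ small gives $S/L\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
Let $M=r/\beta$. There is $c>0$ such that $\Ec_0(f)\ge cn^2\E_\pi f^2$ for all $f$ supported in $D_M$. Otherwise \eqref{eq:HE} would give laws with $\Hc=o(n)$ along a subsequence, contrary to Proposition \ref{prop:LLN}(a). So the killed semigroup has norm at most $e^{-cn^2t}$ on $L^2(\pi)$, and for $\xi\in D_M$
\[
\Pp_\xi(\tau_r>t)\le\big(\pi(D_M)/\pi(\xi)\big)^{1/2}e^{-cn^2t}.
\]
The prefactor is at most $e^{\kappa n^2}$, because $|\Tr W^3|\le M^3n$ on $D_M$.
\end{proof}

\section{Second order asymptotics of the energy}\label{sec:energy}

We keep the assumptions of Proposition \ref{prop:LLN}(b), and assume $\beta>0$. Call a sequence of random variables \emph{determined} if it converges in probability to a constant that depends on $\beta$ and $z$, but not on the choice of $(\beta_n,\nu^n)$. By Proposition \ref{prop:LLN}, normalized traces and $(j,j)$ entries of products of $W$, $C$ and $G$ are determined.

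\subsection{The fourth cumulant}
Let $K$ and $K_0$ be the fourth cumulant tensors of $\mu_{\beta W,0}$ and $\mu_{\beta W_0,0}$. We write $G_0K_0$ for the result of applying $G_0$ to one index of $K_0$.

\begin{Lemma}\label{lem:K}
Let $z=z_n$ be real with limit greater than $M$, and let $B,B'\in\{G,W,C,CG\}$.
\begin{enumerate}[(a)]
\item $n^{-1/2}\max_{k,l}|K_0[B_0]_{kl}|\to0$ in probability.
\item $\frac1nK_0[B_0,B_0']$ and $\frac1n\langle K_0,G_0K_0\rangle$ are determined.
\end{enumerate}
\end{Lemma}

\begin{proof}
Error terms are meant in probability, and derivatives of $F$ are taken at $u$. The log-Laplace transform of $\mu_{\beta W,0}$ at $x=(x_j,x')$ is
\[
\tfrac12\big(F(u+x')+F(u-x')\big)-F(u)+\log\cosh\Big(x_j+\tfrac12\big(F(u+x')-F(u-x')\big)\Big).
\]
Consequently
\begin{equation}\label{eq:K1}
K[x^4]=\nabla^4F[x^4]+4(c_j\cdot x)\nabla^3F[x^3]-2(c_j\cdot x)^4.
\end{equation}
The vector $(\Lambda-\beta W)e_j=\Lambda_je_j-u$ has scalar product $1$ with $c_j$, so
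\begin{equation}\label{eq:K2}
K[(\Lambda-\beta W)e_j,x^3]=-2(c_j\cdot x)^3-3(c_j\cdot x)\nabla^3F[u,x^2]+(\nabla^3F-\nabla^4F[u])[x^3].
\end{equation}
By Lemma \ref{lem:cum}, $|\nabla^3F|\le\kappa$ and $|K-K_0|\le\kappa$. By Lemmas \ref{lem:taylor} and \ref{lem:transfer}(d),
\begin{equation}\label{eq:K3}
\|\nabla^3F[u]\|_2=O(n^{-1/2}),\qquad\|\nabla^3F-\nabla^4F[u]\|_2=o(n^{-1/2}).
\end{equation}

(a) The smooth statistic $n^{-1/2}\nabla^3F[B_0]$ has $s=O(n^{-1/2})$. So $\max_j|\nabla^3F[B_0]|=o(\sqrt n)$ by Lemma \ref{lem:transfer}(c). By \eqref{eq:K1}, row $j$ of $K[B]$ has norm at most $|\nabla^3F[B_0]|+\kappa$. Hence the largest entry of $K[B]$ is $o(\sqrt n)$. The same formula gives
\begin{equation}\label{eq:K4}
|K[B]-K_0[B_0]|\le\kappa\big(\sqrt n\,|\nabla^4F-K_0|+|\nabla^3F[B_0]|+1\big)=o(\sqrt n),
\end{equation}
and (a) follows.

(b) Put $k(B,B')=\frac1nK[B,B']$. By \eqref{eq:K4} it differs from $\frac1nK_0[B_0,B_0']$ by $o(1)$. By Lemma \ref{lem:taylor} and \eqref{eq:appell},
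\[
\nabla^3F[u,B']=K_0[u^2,B_0']+o(1)=\beta^2k(C,B')+o(1).
\]
Write $B=(\Lambda-\beta W)CB-\Theta B$, and recall that $|\Theta|\to0$. Then
\[
k(B,B')=\ov{K[(\Lambda-\beta W)e_j,B^{\mathsf T}c_j,B']}+o(1).
\]
Inserting \eqref{eq:K2} and using \eqref{eq:K3}, which also justifies averaging over $j$, we obtain
\[
k(B,B')=-\tr(CBC)\big(2\tr(CB'C)+\beta^2k(C,B')\big)+o(1).
\]
Since $\tr C^3\ge0$, the case $B=C$ shows that $k(C,B')$ is determined. Then so is $k(B,B')$.

Next, \eqref{eq:TAP}, \eqref{eq:K2} and \eqref{eq:K3} give $|K+2\sum_jc_j^{\otimes4}|=o(\sqrt n)$. Therefore
\[
\tfrac1n\langle K_0,G_0K_0\rangle=\tfrac1n\langle K,GK\rangle+o(1)=-2\,\ov{K[c_j^3,Gc_j]}+o(1).
\]
Up to $o(1)$, the vectors $c_j$ and $Gc_j$ are combinations of $e_j,C_0y,G_0y,G_0C_0y$ with bounded coefficients. By \eqref{eq:contract}, the value of $K_0$ on any four of $y,C_0y,G_0y,G_0C_0y$ is $O(n^{-1/2})$. So only the last term of \eqref{eq:K1} contributes, and
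\[
K[c_j^3,Gc_j]=-2(C^2)_{jj}^3\,(CGC)_{jj}+o(1).
\]
This quantity is bounded and determined.
\end{proof}

\subsection{The mean energy}

\begin{Proposition}\label{prop:energy}
Suppose that $\Hc=O(1/n)$, that $\E Q_W=o(1/n)$, and that $\E Q_G=o(1/n)$ at $z=x_*(\beta_n)$. Then
\[
\E\Tr W^3=n\int x^3\rho_{\beta_n}(dx)+\Xi(\beta)+o(1),
\]
where the number $\Xi(\beta)$ depends only on $\beta$.
\end{Proposition}

\begin{proof}
Write $X\approx X'$ if $\|X-X'\|_2=o(n^{-1/2})$. By Lemma \ref{lem:transfer}(d), $n|Q_B|^2$ and $n|\Delta|^2$ are uniformly integrable. So a bounded determined factor in front of $Q_B$ may be replaced by its limit. By \eqref{eq:sizes} and \eqref{eq:delta},
\[
\Theta_j\approx0,\qquad\nabla F(u)\approx C_0u,\qquad\delta_B\approx0,\qquad\Lambda_j-\lambda^\circ\approx\beta^2Q_C,\qquad\zeta\approx0,\qquad\zeta'\approx0.
\]

\emph{Step 1: $\ov{Q_B}\approx0$ for $B\in\{G,W,C\}$.} By \eqref{eq:avg}, $\ov{Q_B}\approx X$, where $X$ is respectively
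\[
z-1/g-\tr CG,\qquad\tr W^3-\tr CW,\qquad\beta^{-1}\tr CW-\tr C^2.
\]
In each case $\|X\|_2=O(n^{-1/2})$, and $X\approx X_0$, the same expression formed from $W_0$. Writing $^*$ for complex conjugation, Lemma \ref{lem:transfer}(b) gives
\[
\E|X|^2=\E[X^*Q_B]+o(1/n)=\E[X_0^*Q_B]+o(1/n)=o(1/n).
\]
By \eqref{eq:exact}, it follows that $\Psi(z)\approx0$.

\emph{Step 2: stability.} In this step and the next, $g_\beta,\ell_\beta,\lambda_\beta,x_*$ are taken at $\beta_n$. Subtracting the equation $\Psi_\beta=0$ gives
\begin{equation}\label{eq:lin}
\Psi=(\lambda-\lambda_\beta)\Big(z-\frac1g\Big)+(g-g_\beta)\Big(\frac{\ell_\beta}{gg_\beta}-1\Big).
\end{equation}
Let $\mathcal C$ be a fixed small circle around $\lim x_*$. We claim that
\begin{equation}\label{eq:stab}
|\lambda-\lambda_\beta|+|g(x_*)-g_\beta(x_*)|\le\kappa\|\Psi\|_{L^2(\mathcal C)}.
\end{equation}
By compactness and Lemma \ref{lem:algebra} we may assume that $\rho_W$ is close to $\rho_\beta$. By \eqref{eq:stable} and Rouch\'e's theorem, the last bracket in \eqref{eq:lin} then has a zero near $x_*$, and it is bounded away from $0$ on $\mathcal C$. Also $x_*-1/g_\beta(x_*)>0$ by Jensen's inequality. Evaluating \eqref{eq:lin} at the zero bounds $\lambda-\lambda_\beta$. Then \eqref{eq:lin} bounds $g-g_\beta$ on $\mathcal C$, and Cauchy's formula gives \eqref{eq:stab}.

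From now on let $z=x_*$. By Step 1 and \eqref{eq:stab}, $\lambda\approx\lambda_\beta$, $g\approx g_\beta$ and $t\approx z-1/g_\beta$. At this point $\ell_\beta=g_\beta^2$, so the last term of \eqref{eq:lin} equals $-(g-g_\beta)^2/g$. Therefore
\[
n\E\Psi(x_*)=\big(x_*-1/g_\beta(x_*)\big)\,n\E(\lambda-\lambda_\beta)+o(1).
\]
It remains to show that $n\E\Psi(x_*)$ has a limit that depends only on $\beta$.

\emph{Step 3: the terms of \eqref{eq:exact}.} By Step 2, the coefficients of $\ov{Q_G}$ and $\ov{Q_W}$ may be replaced by deterministic ones at a cost $o(1/n)$ in $L^1$. By assumption these two terms then have mean $o(1/n)$.

For the other terms, \eqref{eq:schur} and \eqref{eq:C} give
\begin{align*}
G_{jj}-g&=gG_{jj}(y\cdot G_0y-z+1/g)\approx g_\beta^2Q_G,\\
(CG)_{jj}&=G_{jj}(1+\nabla F(u)\cdot G_0y)\approx t^\circ+\alpha_1Q_G+\alpha_2Q_{CG}.
\end{align*}
Here $t^\circ=g(1+\beta\tr C^2G)$, and $\alpha_1,\alpha_2$ depend only on $\beta$. We may replace $t$ by $t^\circ$ in $\ov{\zeta'}$, since $\|t-t^\circ\|_2=O(n^{-1/2})$ and $\ov\Lambda-\lambda^\circ\approx0$. Further, $\Theta_j\cdot Ge_j=G_{jj}\,\Theta_j\cdot G_0y$, and for $B\in\{G,W\}$
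\[
n\delta_B=\Tr\Delta B_0+c_j\cdot B_0c_j+\Tr C(B-B_0).
\]
The last two terms are bounded. They are determined, because they are rational functions of $(j,j)$ entries of products of $W,C,G$.

We are left with the variables
\[
nQ_BQ_{B'},\qquad\Tr\Delta B_0,\qquad n\Theta_j\cdot G_0y,
\]
multiplied by bounded determined factors. All three are bounded in $L^2(\hat\Pp)$, and the first two are uniformly integrable under $\Pp$. So is the third. To see this, use the Hellinger bound
\[
|\E X-\hat\E X|^2\le2\Hc\,(\E X^2+\hat\E X^2)
\]
with $X=n|\Theta_j|\mathbf 1_{n|\Theta_j|>L}$, and recall that $\Hc=O(1/n)$ and $\Theta_j\approx0$. Hence we may replace the factors by their limits, and then $\E$ by $\hat\E=\E\E_j$. By Lemma \ref{lem:taylor},
\begin{align*}
\E_j[nQ_BQ_{B'}]&=\tr\big(B_0C_0(B_0'+B_0'^{\mathsf T})C_0\big)+\tfrac1nK_0[B_0,B_0'],\\
\E_j\Tr\Delta B_0&=\tfrac{\beta^2}{2n}K_0[C_0,B_0]+o(1),\\
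\E_j[n\Theta_j\cdot G_0y]&=-\tfrac{\beta^3}nK_0[C_0,C_0G_0]-\tfrac{\beta^3}{3n}\langle K_0,G_0K_0\rangle+o(1).
\end{align*}
These are bounded, and they are determined by Lemma \ref{lem:K}(b).
\end{proof}

\section{Proofs of metastability results}\label{sec:meta}

Fix $\beta_1\in(0,\beta_c)$ and $M\in(M_c,x_*(\beta_1))$, and let $D=D_{M_c}$. Estimates in this section are uniform in $\beta\in[0,\beta_1]$, and $\|\cdot\|_2$ refers to $\pi$. An \emph{eigenpair} $(E,\psi)$ consists of a number $E$ and a function $\psi$ supported in $D$, with $\|\psi\|_2=1$ and $-\Lc\psi=E\psi$ on $D$. The eigenvalues are $E_1(\beta)\le E_2(\beta)\le\cdots$.

\subsection{Decay and regularity of eigenfunctions}
The first estimate uses Agmon's method \cite{Agmon}.

\begin{Lemma}\label{lem:agmon}
For every $b''>b(\beta_1)$ there is $c>0$ such that all eigenpairs with $E\le1$ satisfy $\E_\pi[\psi^2\mathbf 1_{\|W\|\ge b''}]\le e^{-cn}$. Moreover there is $c_0>0$ such that they satisfy
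\begin{equation}\label{eq:Lpsi}
\|\Lc\psi\|_2^2\le E^2+e^{-c_0n}.
\end{equation}
\end{Lemma}

\begin{proof}
Fix $b'\in(b(\beta_1),b'')$. By \eqref{eq:HE} and Proposition \ref{prop:LLN}(b), there is $c_1>0$ such that
\begin{equation}\label{eq:hardy}
\Ec(f)\ge c_1n\|f\|_2^2\qquad\text{for all $f$ supported in }D\setminus D_{b'}.
\end{equation}

We construct a weight. Let $\varphi(x)=(|x|-b')_+^4$. For $\eta\in[-1,1]^{\binom n2}$, viewed as a symmetric matrix, let $U(\eta)=n\Tr\varphi(\eta/\sqrt n)$. This function is convex. Put
\[
V_0(\xi)=\min_\eta\Big(U(\eta)+\sum_e|\xi_e-\eta_e|\Big),\qquad V=\min(V_0,n).
\]
Then $|\partial_eV|\le1$, and $V=0$ on $D_{b'}$. If $\|W\|\ge b''$, then for every $\eta$ either $\|\eta\|\ge\frac12(b'+b'')\sqrt n$ or $|\xi-\eta|\ge\frac12(b''-b')\sqrt n$. So in this case $V\ge n/\kappa$.

We claim that $\sum_e(\partial_eV)^2\le\kappa n$. We may assume $V_0(\xi)\le n+2$. Let $\eta$ be a minimizer and $Z=\eta/\sqrt n$, so that $\Tr\varphi(Z)\le2$. Let $U_e=2\sqrt n\,\varphi'(Z)_{kl}$ be the partial derivative of $U$ at $\eta$ in the coordinate $e=kl$.

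Replacing $U$ by its tangent plane at $\eta$ does not increase $V_0$, and it leaves $V_0(\xi)$ unchanged. For the linearized problem, flipping $\xi_e$ changes the minimum by at most $2|U_e|$. So $V_0(\xi^e)-V_0(\xi)\ge-2|U_e|$.

For an upper bound, flip both $\xi_e$ and $\eta_e$. The divided difference of $\varphi'$ at $x,x'$ is at most $\varphi''(x)+\varphi''(x')$, and the entries of $\varphi''(Z)$ change by $O(n^{-1/2})$ during the flip. Hence
\[
V_0(\xi^e)-V_0(\xi)\le2|U_e|+\kappa\big(\varphi''(Z)_{kk}+\varphi''(Z)_{ll}+n^{-1/2}\big).
\]
The claim follows, because $\Tr\varphi'(Z)^2+\Tr\varphi''(Z)^2\le\kappa$.

Let $f=e^{sV}-1$ with $s\in(0,1]$, and $\phi=e^{sV}|\psi|$. The eigenvalue equation gives
\begin{equation}\label{eq:IMS}
\Ec(f\psi)=E\|f\psi\|_2^2+\sum_e\E_\pi\big[w_e(\partial_ef)^2\psi(\xi)\psi(\xi^e)\big].
\end{equation}
We have $(\partial_ef)^2|\psi(\xi)\psi(\xi^e)|=\sinh^2(s\partial_eV)\phi(\xi)\phi(\xi^e)$ and $\phi(\xi)\phi(\xi^e)\le\cosh(h_e)\E_e\phi^2$. So the sum is at most $\kappa s^2n\|\phi\|_2^2\le\kappa s^2n(1+\|f\psi\|_2)^2$. For small $s$, \eqref{eq:hardy} now gives $\|f\psi\|_2\le1$. This proves the first assertion.

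Outside $D$, the function $\Lc\psi$ involves only the values of $\psi$ on $\{\|W\|\ge M_c-2/\sqrt n\}$. Since $\Lc$ has norm at most $n^3$, \eqref{eq:Lpsi} follows.
\end{proof}

The next estimate is a Bochner inequality; compare \cite{BCDP,Wang}.

\begin{Lemma}\label{lem:bochner}
For every $\psi$ supported in $D$,
\[
\|\Lc\psi\|_2^2\ge(1-\kappa\beta)\Ec(\psi)+\frac12\sum_{e\ne f}\E_\pi\big[w_ew_f(\partial_e\partial_f\psi)^2\big].
\]
\end{Lemma}

\begin{proof}
Let $X_e=w_e\partial_e\psi$. Then $-\Lc\psi=\sum_e\xi_eX_e/(2p_e)$, where $p_e$ is the conditional probability of the present value of $\xi_e$. Expand the square. The diagonal terms sum to at least $\Ec(\psi)$.

For $e\ne f$, condition on the other edges. The pair $(s,t)=(\xi_e,\xi_f)$ has law $p(s,t)\propto e^{Jst+\alpha s+\alpha't}$. Here $J=J_{ef}$ equals $\beta W_{kl}$ if $e=ik$ and $f=il$, and it is $0$ for disjoint edges. We have $p(s)p(t)/p(s,t)=e^{-Jst}z(t)z'(s)$ with $z,z'=1+O(J)$. So the $(e,f)$ term equals
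\[
\frac14\sum_{s,t}st\,e^{-Jst}(zX_e)(t)\,(z'X_f)(s)=\cosh J\;\partial_f(zX_e)\,\partial_e(z'X_f)-\sinh J\;\langle zX_e\rangle\langle z'X_f\rangle,
\]
where $\langle\cdot\rangle$ is the unweighted average over $s,t$. Put $d=\partial_e\partial_f\psi$. Flipping $t$ multiplies $w_e$ by $1+O(J)$. Therefore, at each of the four configurations,
\[
\partial_f(zX_e)=w_e\big(d+O(|Jd|+|J\partial_e\psi|)\big),\qquad\langle zX_e\rangle=w_e\big(\partial_e\psi+O(|d|+|J\partial_e\psi|)\big).
\]
The same holds with $e$ and $f$ exchanged. Hence the $(e,f)$ term is at least
\[
\tfrac12w_ew_fd^2-JX_eX_f-\kappa J^2\big(w_e(\partial_e\psi)^2+w_f(\partial_f\psi)^2\big)
\]
at each of the four configurations. Now $\sum_fJ_{ef}^2\le2\beta^2$. Viewing $X$ as a symmetric matrix, which vanishes outside $D_M$, we also have $\sum_{e\ne f}J_{ef}X_eX_f=\beta\Tr XWX\le2\beta M\sum_eX_e^2$. Taking expectations proves the lemma.
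\end{proof}

\subsection{The bottleneck measure}

\begin{Lemma}\label{lem:bottleneck}
Let $\beta_n\to\beta\in(0,\beta_1]$ with $\beta_n\le\beta_1$, and let $(E,\psi)$ be eigenpairs with $e^{-c_0n/2}\le E\le n^{-3}$. Then both
\[
\nu^+=\psi^2\pi\qquad\text{and}\qquad\nu^-=E^{-1}\sum_ew_e(\partial_e\psi)^2\,\pi
\]
satisfy the assumptions of Proposition \ref{prop:energy}.
\end{Lemma}

\begin{proof}
Both are probability measures on $D_M$. For $\nu^+$ the claim follows from \eqref{eq:HE} and Lemma \ref{lem:transfer}(b).

For $\nu^-$ put $\phi=\psi/\sqrt E$, $\omega_e=\partial_e\phi$ and $X_e=w_e\omega_e$. Let $\langle\omega,\omega'\rangle_w=\sum_ew_e\omega_e\omega'_e$, so that $\nu^-=|\omega|_w^2\pi$. By \eqref{eq:Lpsi}, $\|\Lc\phi\|_2\le2n^{-3/2}$. The weight $w_f$ depends on fewer than $2n$ edges, and flipping one of them multiplies it by $1+O(n^{-1/2})$. So Lemma \ref{lem:bochner} gives
\begin{equation}\label{eq:reg}
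\sum_{e,f}\E_\pi\big[w_ew_f(\partial_e\omega_f)^2\big]+\sum_f\Ec(\sqrt{w_f}\,\omega_f)+\sum_f\Ec(X_f)\le\kappa.
\end{equation}
In particular $\Ec(|\omega|_w)\le\kappa$, and $\Hc(\nu^-)=O(1/n)$ by \eqref{eq:HE}.

Let $B$ be $W$ or $G(x_*)$, and let $Q_j$ be $Q_B$ at node $j$. We must show that $\sum_j\E_\pi[Q_j|\omega|_w^2]\to0$. The entropy bound gives only $O(1)$, so we use the eigenvalue equation once more. Put
\[
\phi_j=\phi-\E_j\phi,\qquad\omega^j=(\partial_e\phi_j)_e,\qquad\tilde\omega^j=\omega-\omega^j.
\]
These vanish unless $\|W_0\|\le M_c+2/\sqrt n$, so Section \ref{sec:ising} applies wherever it is needed. The vector $\tilde\omega^j$ does not depend on $Y$, and it vanishes on the edges at $j$.

We first show that
\begin{equation}\label{eq:rowreg}
\sum_j\E_\pi\big[\phi_j^2+|X-\E_jX|^2+|\omega^j|_w^2\big]\le\kappa.
\end{equation}
The first two terms are bounded by Lemma \ref{lem:LSI}(a) and \eqref{eq:reg}. In the third, the edges at $j$ contribute $2$ in total. If $f=kl$ avoids $j$, flipping $\xi_f$ multiplies the conditional law of $Y$ by $1+\epsilon\,(Y_kY_l-(C_0)_{kl})$, where $|\epsilon|\le\kappa n^{-1/2}$. With $\E_j'$ the expectation under the new law, we get
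\[
|\omega^j_f|\le|\omega_f-\E_j'\omega_f|+\kappa n^{-1/2}|\Cov_j(\phi,Y_kY_l)|.
\]
As $Y$ varies, $w_f$ changes by a bounded factor. So the first term is handled by Lemma \ref{lem:LSI}(a) and \eqref{eq:reg}. For the second, $\sum_{k,l}\Cov_j(\phi,Y_kY_l)^2\le\kappa\E_j\phi_j^2$ by \eqref{eq:appell} and duality. This proves \eqref{eq:rowreg}.

We now treat in turn the three terms of
\[
|\omega|_w^2=|\tilde\omega^j|_w^2-|\omega^j|_w^2+2\langle\omega,\omega^j\rangle_w.
\]

\emph{First term.} For $f=kl$ avoiding $j$, $w_f$ is an affine function of $Y_kY_l$ with slope $O(n^{-1/2}w_f)$. Also $n\Cov_j(Q_j,Y_kY_l)=(2C_0B_0C_0+K_0[B_0])_{kl}$. Thus $|\E_j[Q_jw_f]|\le\kappa w_f\vartheta_j/n$, where
\[
\vartheta_j=n^{-1/2}\big(1+\max_{k,l}|K_0[B_0]_{kl}|\big).
\]
This variable is bounded, and it tends to $0$ in probability under $\nu^-$ by Lemma \ref{lem:K}(a). Since $|\tilde\omega^j|_w^2\le2|\omega|_w^2+2|\omega^j|_w^2$, \eqref{eq:rowreg} gives $\sum_j\E_\pi[Q_j|\tilde\omega^j|_w^2]\to0$.

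\emph{Second term.} For $\eps>0$, \eqref{eq:rowreg} gives
\[
\sum_j\E_\pi\big[|Q_j|\,|\omega^j|_w^2\big]\le\kappa\eps+\kappa\sum_j\nu^-(|Q_j|>\eps)+\kappa\sum_j\E_\pi\big[\mathbf 1_{|Q_j|>\eps}|\tilde\omega^j|_w^2\big].
\]
The first sum on the right tends to $0$ by Lemma \ref{lem:transfer}(c). The second is exponentially small by Lemma \ref{lem:LSI}(c).

\emph{Third term.} We have $\Ec(\phi,Q_j\phi_j)=-\E_\pi[Q_j\phi_j\Lc\phi]=O(n^{-3/2})$. By the product rule,
\begin{equation}\label{eq:third}
\sum_j\E_\pi\big[Q_j\langle\omega,\omega^j\rangle_w\big]=-\sum_j\sum_f\E_\pi\big[X_f\,\partial_fQ_j\,(\phi_j-2\xi_f\omega^j_f)\big]+o(1).
\end{equation}
On the edges at $j$ we have $\omega=\omega^j$ and $\sum_f(\partial_fQ_j)^2\le\kappa/n$. By \eqref{eq:rowreg} they contribute $O(n^{-1/2})$.

For the other edges let $x=y$ if $B=W$, and $x=G_0y$ if $B=G$. Put $\eta_j=\max_k|x_k|+n^{-1/2}$. We claim that for $f=kl$ avoiding $j$,
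\begin{equation}\label{eq:dQ}
\partial_fQ_j=\frac{2x_kx_l}{\sqrt n}+r_f,\qquad\sum_fr_f^2\le\frac{\kappa\eta_j^2}n.
\end{equation}
Indeed, the resolvent identity gives $\partial_f(y\cdot B_0y)=2x_kx_l/\sqrt n+O((x_k^2+x_l^2)/n)$. Together with the change of law described above, it also gives
\[
|\partial_f\Tr C_0B_0|\le\frac\kappa{\sqrt n}\Big(|(C_0)_{kl}|+|(G_0C_0G_0)_{kl}|+n|\Cov_j(Q_j,Y_kY_l)|\Big)+\frac\kappa n.
\]
The squares of these bounds sum to $O(1)$, which proves \eqref{eq:dQ}.

The variable $\eta_j$ is bounded. It tends to $0$ in probability under $\hat\Pp$ by Lemma \ref{lem:LSI}(c) and a union bound, and hence also under $\nu^-$. By \eqref{eq:dQ}, $|\partial_fQ_j|\le\kappa\eta_j/\sqrt n$. So the terms of \eqref{eq:third} that contain $r_f$ or $\omega^j_f$ are at most
\[
\frac\kappa{\sqrt n}\sum_j\E_\pi\big[\eta_j|\omega|_w\big(|\phi_j|+|\omega^j|_w\big)\big]\le\kappa\Big(\frac1n\sum_j\E_{\nu^-}\eta_j^2\Big)^{1/2}\to0.
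\]
What remains is $n^{-1/2}\sum_j\E_\pi[\phi_j\,x\cdot Xx]$. By \eqref{eq:contract}, $\|x\cdot(\E_jX)x\|_2\le\kappa n^{-1/2}$. So this term is at most
\[
\kappa n^{-1/2}\sum_j\|\phi_j\|_2\big(n^{-1/2}+\|X-\E_jX\|_2\big)\le\kappa n^{-1/2},
\]
by \eqref{eq:rowreg}.
\end{proof}

\subsection{Continuation in $\beta$}

\begin{Proposition}\label{prop:eigen}
Uniformly in $\beta\in[0,\beta_1]$, $E_1(\beta)\le e^{-c_0n/3}$ and $E_2(\beta)\ge e^{-o(n)}$.
\end{Proposition}

\begin{proof}
Choose $\beta_0\in(0,\beta_1]$ so that $\kappa\beta_0\le1/2$ in Lemma \ref{lem:bochner}. For $\beta\le\beta_0$, that lemma and \eqref{eq:Lpsi} give $E^2+e^{-c_0n}\ge E/2$ for every eigenvalue $E\le1$. So no eigenvalue lies in $(4e^{-c_0n},1/4)$.

At $\beta=0$ the colors are independent and $\pi(D^c)$ is exponentially small, by the standard concentration of the norm of a Wigner matrix around $2$ \cite{AGZ}. The test function $\mathbf 1_D$ gives $E_1(0)\to0$. Also $E_2(0)\ge1$, since the unrestricted chain has spectral gap $1$. By continuity, $E_1\le4e^{-c_0n}$ and $E_2\ge1/4$ on $[0,\beta_0]$.

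The eigenvalues are those of an analytic family of symmetric matrices. So each $E_k$ is piecewise analytic in $\beta$, and its derivative is that of the Rayleigh quotient at a fixed eigenfunction $\psi$. Since $|\partial_\beta\log w_e|\le\kappa\sqrt n$, \eqref{eq:pi} gives
\[
\frac d{d\beta}\log E_k=\frac n6\Big(\E_{\nu^-}\Tr W^3-\E_{\nu^+}\Tr W^3\Big)+O(\sqrt n).
\]
By Lemma \ref{lem:bottleneck} and Proposition \ref{prop:energy}, applied along subsequences, this is $o(n)$. The bound is uniform over all $\beta\in[\beta_0,\beta_1]$ and all $k$ for which $E_k(\beta)\in[e^{-c_0n/2},n^{-3}]$.

At $\beta_0$ the eigenvalue $E_1$ lies below this interval and $E_2$ lies above it. Hence $E_1\le e^{-c_0n/2+o(n)}$ and $E_2\ge n^{-3}e^{-o(n)}$ on $[\beta_0,\beta_1]$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:weak}}
Take $\beta_1=\beta$. Let $\psi\ge0$ be the eigenfunction of $E_1$, and put $\nu^n_\beta=\psi^2\pi$. Part (a) follows from \eqref{eq:HE} and Propositions \ref{prop:LLN} and \ref{prop:eigen}.

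For (b), the generator of \eqref{eq:system} applied to $\psi^2$ has $L^1(\pi)$ norm at most
\[
\sum_e\E_\pi|\psi^2-\E_e\psi^2|\le4\sum_e\|\psi-\E_e\psi\|_2\le4n\sqrt{E_1}.
\]
So the law of $\xi(t)$ is within $4nt\sqrt{E_1}$ of $\nu^n_\beta$. Unless $\|W\|$ exceeds $b+\eps$ initially, it can do so only by a jump from $A=\{\|W\|\ge b+\eps/2\}$. The expected number of such jumps before time $t$ is at most $n^2t\,(\nu^n_\beta(A)+4nt\sqrt{E_1})$. Both $\nu^n_\beta(A)$ and $E_1$ are exponentially small, by Lemma \ref{lem:agmon} and Proposition \ref{prop:eigen}. This proves (b). \qed

\subsection{Completing the proof of Theorem \ref{thm:cooling}}
Again take $\beta_1=\beta$. Let $\pi_k$, $\psi_k$ and $\nu_k=\psi_k^2\pi_k$ correspond to the parameter $k\beta/n^3$. By the Poincar\'e inequality for the uniform measure, the initial law is exponentially close to $\nu_0$.

From step $k-1$ to step $k$, the measure $\pi$ and the weights $w_e$ change by factors $1+o(1)$. So $\psi_{k-1}$ has Rayleigh quotient at most $2e^{-c_0n/3}$ at step $k$. By Proposition \ref{prop:eigen} it is within $e^{-c_0n/7}$ of $(1+o(1))\psi_k$ in $L^2(\pi_k)$. Therefore $\nu_{k-1}$ is exponentially close to a probability measure $\nu'\le2\nu_k$.

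Consider the chain on the support of $\psi_k$ whose flip rates are those of \eqref{eq:system} at step $k$, multiplied by $\psi_k(\xi^e)/\psi_k(\xi)$. It is reversible for $\nu_k$. The identity \eqref{eq:IMS} holds for every $f$, so this chain has spectral gap at least $(E_2-E_1)/(\kappa\sqrt n)=e^{-o(n)}$. Started from $\nu'$, it is therefore within $e^{-n}$ of $\nu_k$ at time $e^{\alpha n}$.

The law of this chain stays below $2\nu_k$. Couple it with \eqref{eq:system}. By the Cauchy--Schwarz inequality, the expected rate at which the two chains separate is at most
\[
2\sum_e\E_{\pi_k}\big[\Gamma(\xi_eh_e)\,\psi_k(\xi)\,|\psi_k(\xi)-\psi_k(\xi^e)|\big]\le\kappa n\sqrt{E_1}.
\]
If $\alpha<c_0/6$, step $k$ therefore maps $\nu_{k-1}$ to a law exponentially close to $\nu_k$, uniformly in $k$. Summing the errors over the $n^3$ steps proves the theorem. \qed

\end{document}
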